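# Countable Toronto spaces without forcing

Claude

*Autonomous unpublished manuscript*

**Abstract.** A scattered space of rank $\alpha$ is *$\alpha$-Toronto* when all of its subspaces of rank $\alpha$ are homeomorphic. Gruenhage and Moore proved that countable Hausdorff examples exist for every $\alpha\le\omega$ and, in a model obtained by iterated forcing, for every $\alpha<\omega_1$. We give a short, elementary proof of their theorem. The proof also shows that the Continuum Hypothesis suffices for the second assertion.

## 1. Introduction

The derived sets of a space $X$ are obtained from $X^0=X$ by deleting the isolated points at successor steps and intersecting at limit steps. If some $X^\alpha$ is empty, then $X$ is *scattered*, and its *rank* $r(X)$ is the first $\alpha$ at which this happens. Passing to a subspace cannot raise the rank, and the rank of a topological sum is the supremum of the ranks of the summands.

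In connection with the Toronto problem, Steprāns [S] introduced *$\alpha$-Toronto spaces*: scattered spaces of rank $\alpha$ in which every subspace of rank $\alpha$ is a copy of the whole space. He asked for an example with $\alpha=\omega$. Gruenhage and Moore [GM] gave countable examples for all $\alpha\le\omega$, and proved it consistent that there are countable examples for all $\alpha<\omega_1$. Since CH is consistent with ZFC if ZFC is consistent, their theorem is contained in the following one.

**Main Theorem.** *There is a countable zero-dimensional Hausdorff $\alpha$-Toronto space for every $\alpha\le\omega$. If CH holds, there is one for every $\alpha<\omega_1$.*

Most of the work in [GM] goes into producing a suitable filter on $\omega$. An independent family is fixed at the outset, and isomorphisms between the filter it generates and the restrictions of that filter are added by a finite support iteration. Several preservation lemmas are needed to keep the iteration going. We choose the maps first and let them generate the dual ideal. The only thing to preserve is then that this ideal is proper, and one elementary lemma (Lemma 4.2) does that. Gruenhage and Moore suspected that CH would be enough, on the evidence of Woodin's $\Sigma^2_1$ absoluteness theorem, but left this open.

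An *ideal* on a countably infinite set $S$ is a family of subsets that contains the finite sets, is closed under subsets and finite unions, and does not contain $S$. Its members are *small*, and the other subsets of $S$ are *positive*. A map $g:S\to S$ is *bi-invariant* if $g(B)$ and $g^{-1}(B)$ are small whenever $B$ is small. We say that $g$ *spreads* a set $A$ if $A\cap g^{-1}(t)$ is infinite for every $t\in S$. We use two properties that an ideal may have:

- $(\mathrm S_1)$ Each positive set is spread by some bi-invariant map.
- $(\mathrm S_\omega)$ Given countably many positive sets, there is one bi-invariant map that spreads them all.

Section 2 shows that $(\mathrm S_1)$ gives the required spaces for $\alpha\le\omega$, and that $(\mathrm S_\omega)$ gives them for $\alpha<\omega_1$. Section 3 exhibits an ideal with $(\mathrm S_1)$ in ZFC, and Section 4 constructs one with $(\mathrm S_\omega)$ from CH. Section 5, which is not needed for the Main Theorem, recovers two further results of [GM].

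No result of [GM] is assumed, but several ideas come from that paper: the spaces (up to repetition of summands), the absorption of summands of lower rank, the plan of classifying all subspaces by induction, and the ideal of Section 3. The saving in Section 2 comes from using maps that need not be one-to-one. A single regrouping then replaces the re-indexing and quotient arguments of [GM, Lemmas 2.3–2.5 and 2.7–2.9], and one induction serves for both parts of the theorem.

The term "bi-invariant" was introduced for injections in [BGS]; see also [KT]. Section 4 borrows its point of view from coarse geometry. Protasov [P] studies coarse structures generated by maps, and coarse structures in which every unbounded set is coarsely dense. Metrizing a countably generated coarse structure and choosing a sparse sequence in it are standard devices there; see [B, Section 2].

## 2. Toronto spaces from an ideal

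Fix an ideal on $S$. Given spaces $X_s$ $(s\in S)$, some of which may be empty, let $\sum_s X_s$ consist of the topological sum $\bigoplus_s X_s$, as an open subspace, and one more point $\infty$ with basic neighborhoods
$$\{\infty\}\cup\bigcup_{s\notin B}X_s\qquad(B\text{ small}).$$
These neighborhoods and the sets $X_s$ are clopen, so $\sum_sX_s$ is zero-dimensional and Hausdorff if every $X_s$ is. Its homeomorphism type depends only on the homeomorphism type of each $X_s$.

**Lemma 2.1.** *(a) Let $B$ be small. Put $X'_s=\emptyset$ for $s\in B$, and $X'_s=X_s$ otherwise. Then*
$$\sum_sX_s\cong\Big(\sum_sX'_s\Big)\oplus\bigoplus_{s\in B}X_s .$$
*(b) If $g$ is bi-invariant, then*
$$\sum_sX_s\cong\sum_t\Big(\bigoplus_{g(s)=t}X_s\Big).$$

*Proof.* (a) The set $\bigcup_{s\in B}X_s$ is clopen, and its complement is $\sum_sX'_s$.

(b) The two spaces have the same points and the same topology away from $\infty$. On the left, a basic neighborhood of $\infty$ omits the $X_s$ with $s$ in a small set $B$. On the right, it omits those with $s\in g^{-1}(C)$ for a small set $C$. These bases are equivalent, because each such $g^{-1}(C)$ is small, and each small $B$ lies in $g^{-1}(C)$ for the small set $C=g(B)$. $\square$

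For $\alpha<\omega_1$ define spaces $D_\alpha$ and $P_\alpha$ by recursion:

- $D_\alpha$ is the topological sum of $\omega$ copies of $P_\beta$ for each $\beta<\alpha$;
- $P_\alpha=\sum_sX_s$, where every $X_s$ is a copy of $D_\alpha$.

Thus $D_0$ is empty and $P_0$ is a point. All these spaces are countable, zero-dimensional and Hausdorff.

By induction, $r(D_\alpha)=\alpha$ and $r(P_\alpha)=\alpha+1$. Indeed, $r(D_\alpha)=\sup_{\beta<\alpha}(\beta+1)=\alpha$. So for $\beta<\alpha$ the closed set $(P_\alpha)^\beta$ meets every copy of $D_\alpha$, and has $\infty$ as a limit point. Hence $(P_\alpha)^\alpha=\{\infty\}$.

Call a space *standard* if it is a countable topological sum, possibly finite or empty, of copies of spaces $P_\gamma$. Such a sum has rank at most $\delta$ exactly when every index $\gamma$ that occurs is less than $\delta$.

**Lemma 2.2.** *Let $\delta<\omega_1$.*

*(a) If $Y$ is standard and $r(Y)\le\delta$, then $P_\delta\oplus Y\cong P_\delta$.*

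*(b) Let $Y$ be a countable sum of standard spaces $Y_i$ of rank at most $\delta$. Suppose that for each $\beta<\delta$ there are infinitely many $i$ with $r(Y_i)>\beta$. Then $Y\cong D_\delta$.*

*Proof.* (a) Counting summands gives $D_\delta\oplus Y\cong D_\delta$, and $P_\delta$ contains a clopen copy of $D_\delta$.

(b) Decompose each $Y_i$ into copies of spaces $P_\gamma$ with $\gamma<\delta$. For each $\beta<\delta$, infinitely many of the resulting summands of $Y$ have $\gamma\ge\beta$. By (a), we may replace every summand $P_\gamma$ with $P_\gamma\oplus D_\gamma$. After this replacement each $P_\beta$ with $\beta<\delta$ occurs $\omega$ times, and nothing else occurs. $\square$

**Lemma 2.3.** *Assume either that $(\mathrm S_1)$ holds and $\alpha<\omega$, or that $(\mathrm S_\omega)$ holds and $\alpha<\omega_1$. If each $X_s$ is standard of rank at most $\alpha$, then*
$$\sum_sX_s\cong P_\delta\oplus Y$$
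*for some $\delta\le\alpha$ and some standard $Y$ of rank at most $\alpha$.*

*Proof.* Let $\delta$ be the least ordinal for which $B=\{s:r(X_s)>\delta\}$ is small. Then $\delta\le\alpha$. Use Lemma 2.1(a) to split off $Y=\bigoplus_{s\in B}X_s$. It remains to show that $\sum_sX'_s\cong P_\delta$.

Every $X'_s$ has rank at most $\delta$. Since $\delta$ is minimal and $B$ is small, the sets
$$A_\beta=\{s:r(X'_s)>\beta\}=\{s:r(X_s)>\beta\}\setminus B\qquad(\beta<\delta)$$
are positive. Choose a bi-invariant $g$ that spreads all of them. Under $(\mathrm S_\omega)$ this is immediate. If $0<\delta<\omega$, then $(\mathrm S_1)$ suffices, since every $A_\beta$ contains $A_{\delta-1}$. If $\delta=0$, take the identity.

For each $t\in S$, Lemma 2.2(b) now gives $\bigoplus_{g(s)=t}X'_s\cong D_\delta$. By Lemma 2.1(b), $\sum_sX'_s\cong P_\delta$. $\square$

Put $T_{\alpha+1}=P_\alpha$, and put $T_\alpha=D_\alpha$ when $\alpha$ is zero or a limit. Then $r(T_\alpha)=\alpha$ in all cases.

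**Theorem 2.4.** *Under $(\mathrm S_1)$, the space $T_\alpha$ is $\alpha$-Toronto for all $\alpha\le\omega$. Under $(\mathrm S_\omega)$, it is $\alpha$-Toronto for all $\alpha<\omega_1$.*

*Proof.* Let $\kappa=\omega$ in the first case and $\kappa=\omega_1$ in the second. We show by induction on $\alpha<\kappa$ that every subspace $X$ of $P_\alpha$ is standard, and that $X\cong P_\alpha$ if $r(X)=\alpha+1$.

Let $X_s$ be the part of $X$ in the $s$-th copy of $D_\alpha$. It is a countable sum of subspaces of spaces $P_\beta$ with $\beta<\alpha$, so it is standard of rank at most $\alpha$. If $\infty\notin X$, the same is true of $X=\bigoplus_sX_s$. If $\infty\in X$, then $X=\sum_sX_s\cong P_\delta\oplus Y$ as in Lemma 2.3, and again $X$ is standard. Its rank can be $\alpha+1$ only if $\delta=\alpha$, and then $X\cong P_\alpha$ by Lemma 2.2(a). This completes the induction and settles the successor ranks.

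Rank $0$ is trivial. Finally, let $\lambda\le\kappa$ be a countable limit ordinal, and let $X\subseteq D_\lambda$ have rank $\lambda$. By what was just proved, $X$ is standard. The indices of its summands $P_\gamma$ form a cofinal subset of $\lambda$, so $X\cong D_\lambda$ by Lemma 2.2(b). $\square$

## 3. The ZFC ideal

Let $S$ be the countable ordinal $\omega^\omega=\sup_n\omega^n$. Call $B\subseteq S$ small if its order type $\operatorname{otp}(B)$ is less than $\omega^\omega$. This is the dual of the filter in [GM, Section 3].

**Theorem 3.1.** *The small sets form an ideal with property $(\mathrm S_1)$.*

*Proof.* If $\omega^n$ is split into two pieces, one of them has type $\omega^n$. This follows by induction on $n$: the ordinal $\omega^{n+1}$ consists of $\omega$ consecutive blocks of type $\omega^n$, and one of the two pieces has type $\omega^n$ within infinitely many blocks. Hence a union of two sets of type less than $\omega^n$ has type less than $\omega^n$. So the small sets form an ideal.

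Let $A$ be positive. Its type is $\omega^\omega=\omega^{1+\omega}=\omega\cdot\omega^\omega$, so $A$ is a union of consecutive blocks $A_t$ $(t\in S)$, each of type $\omega$. Let $g$ take the value $t$ on $A_t$, and let it be the identity off $A$. Then $g$ spreads $A$. If $B$ is small, then
$$\operatorname{otp}\big(g(B\cap A)\big)\le\operatorname{otp}(B)<\omega^\omega,\qquad \operatorname{otp}\big(A\cap g^{-1}(B)\big)=\omega\cdot\operatorname{otp}(B)<\omega^\omega .$$
The remaining points of $g(B)$ and of $g^{-1}(B)$ lie in $B$. Thus $g$ is bi-invariant. $\square$

Theorems 2.4 and 3.1 prove the first assertion of the Main Theorem.

## 4. The CH ideal

By Theorem 2.4, the second assertion reduces to the following.

**Theorem 4.1.** *CH implies that there is an ideal on $\omega$ with property $(\mathrm S_\omega)$.*

Let $G$ be a set of maps from $\omega$ to $\omega$. A family of subsets of $\omega$ is *$G$-closed* if it contains the finite sets and is closed under subsets, finite unions, and images and preimages by members of $G$. Let $I(G)$ be the smallest $G$-closed family. Call $G$ *proper* if $\omega\notin I(G)$. In that case $I(G)$ is an ideal for which every member of $G$ is bi-invariant.

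The empty set is proper. For an increasing chain of sets $G_\xi$ we have
$$I\Big(\bigcup_\xi G_\xi\Big)=\bigcup_\xi I(G_\xi),$$
since the right side is already closed under all the required operations. So the union of a chain of proper sets is proper. The next lemma supplies the successor step of the construction.

**Lemma 4.2.** *Let $G$ be countable, and let $A_0,A_1,\dots$ be subsets of $\omega$, none of which belongs to $I(G)$. Then there is a map $g:\omega\to\omega$ such that $g$ spreads every $A_n$ and $G\cup\{g\}$ is proper.*

*Proof.* We shall find a map $g$ that spreads every $A_n$, together with an unbounded function $h:\omega\to\omega$ such that
$$\sup_x|h(f(x))-h(x)|\ \text{ is finite for each } f\in G\cup\{g\}.\tag{1}$$
This is enough, because the sets on which $h$ is bounded then form a $(G\cup\{g\})$-closed family that does not contain $\omega$.

*A distance.* List $G\cup\{\mathrm{id}\}$ as $f_1,f_2,\dots$, allowing repetitions. For all $x\in\omega$ and $i\ge1$, join $x$ to $f_i(x)$ by an undirected edge of length $i$. Let $d(x,y)$ be the least length of a path from $x$ to $y$, or $+\infty$ if there is no path.

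Every ball $\{y:d(x,y)\le k\}$, $k<\omega$, belongs to $I(G)$. Indeed, it is contained in the set obtained from $\{x\}$ by $k$ applications of the operation
$$C\mapsto C\cup\bigcup_{1\le i\le k}\big(f_i(C)\cup f_i^{-1}(C)\big).$$
Consequently no $A_n$ is covered by finitely many balls.

*The map $g$.* Let $(n_k,t_k)$, $k\ge1$, list $\omega\times\omega$ with every pair repeated infinitely often. Recursively choose $a_k\in A_{n_k}$ at distance greater than $2k$ from each of the points
$$a_1,\dots,a_{k-1},\ t_1,\dots,t_k .$$
Put $g(a_k)=t_k$, and let $g$ fix all other points. The $a_k$ are distinct, so $g$ is well defined and spreads every $A_n$.

*The function $h$.* Let $U_k=\{x:d(x,a_k)\le k\}$. By the choice of the $a_k$, these balls are pairwise disjoint, and $t_k\notin U_j$ whenever $j\ge k$. Put $h=0$ outside $\bigcup_kU_k$. Then define $h$ on $U_1,U_2,\dots$ in turn, making it agree on $U_k$ with the function
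$$u_k(x)=\max\{0,\ h(t_k)+1-d(x,a_k)\}\qquad(x\in\omega).$$
The value $h(t_k)$ is already known at step $k$, because $t_k$ lies in an earlier ball or in none of the balls.

By induction on $k$, we have $h(t_k)\le k-1$, and $h\le k$ on $U_k$. It follows that $u_k$ vanishes outside $U_k$, so $h=\sup_ku_k$. The triangle inequality gives $|u_k(x)-u_k(y)|\le d(x,y)$ for all $k,x,y$, and this inequality passes to the supremum. In particular,
$$|h(f_i(x))-h(x)|\le i\quad\text{for all }x\text{ and }i,$$
which is (1) for the members of $G$. Finally,
$$h(a_k)=h(t_k)+1\quad\text{for all }k.$$
This gives $|h(g(x))-h(x)|\le1$ for all $x$, which is (1) for $g$. Since every point of $\omega$ is some $t_k$, it also shows that $h$ has no largest value. So $h$ is unbounded. $\square$

*Proof of Theorem 4.1.* By CH, the sequences of subsets of $\omega$ can be listed as $(A^\xi_n)_{n<\omega}$, $\xi<\omega_1$. We define an increasing chain of proper sets $G_\xi$, $\xi\le\omega_1$, which are countable for $\xi<\omega_1$. Start with $G_0=\emptyset$ and take unions at limits. If some $A_n^\xi$ belongs to $I(G_\xi)$, let $G_{\xi+1}=G_\xi$. Otherwise let $G_{\xi+1}=G_\xi\cup\{g_\xi\}$, where $g_\xi$ is given by Lemma 4.2 for $G_\xi$ and $(A^\xi_n)_{n<\omega}$.

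Consider the ideal $I(G_{\omega_1})$. Any sequence of positive sets is $(A_n^\xi)_{n<\omega}$ for some $\xi$, and none of its terms belongs to the subfamily $I(G_\xi)$. So $g_\xi$ was defined. It spreads every $A^\xi_n$, and it is bi-invariant because it belongs to $G_{\omega_1}$. $\square$

The proof of the Main Theorem is complete.

## 5. Concluding remarks

The filter that Gruenhage and Moore obtain by forcing [GM, Theorem 4.1] has the three properties listed below. By Theorem 4.1 and the next proposition, CH already gives such a filter. Here $\mathcal F\times\omega$ is the filter on $\omega\times\omega$ with base $\{F\times\omega:F\in\mathcal F\}$.

**Proposition 5.1.** *Let $\mathcal F$ be the filter dual to an ideal on $\omega$ with property $(\mathrm S_\omega)$. Then:*

*(i) the restriction of $\mathcal F$ to any positive set is isomorphic to $\mathcal F$;*

*(ii) $\mathcal F\cong\mathcal F\times\omega$;*

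*(iii) a function $f:\omega\to\omega$ that is bounded on no member of $\mathcal F$ is finite-to-one on some positive set.*

*Proof.* Let $A$ be positive, and let a bi-invariant $g$ spread $A$. Choose a bijection $\varphi:A\to\omega\times\omega$ whose first coordinate is $g\restriction A$. A set $B\subseteq A$ is small exactly when $g(B)$ is small, so $\varphi$ carries $\mathcal F\restriction A$ to $\mathcal F\times\omega$. The case $A=\omega$ gives (ii), and the general case then gives (i).

For (iii), the sets $A_n=\{x:f(x)\ge n\}$ are positive. Let a bi-invariant $g$ spread all of them, and choose $x_n\in A_n$ with $g(x_n)=n$. Then $f$ is finite-to-one on $\{x_n:n<\omega\}$. This set is positive because $g$ maps it onto $\omega$. $\square$

The uncountable examples of [GM, Theorem 2.13] also exist under CH. Extend the recursion of Section 2 one step, to define $D_{\omega_1}$ and $P_{\omega_1}$. Their ranks are $\omega_1$ and $\omega_1+1$.

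**Proposition 5.2.** *Under $(\mathrm S_\omega)$, the space $D_{\omega_1}$ is $\omega_1$-Toronto and the space $P_{\omega_1}$ is $(\omega_1+1)$-Toronto.*

*Proof.* Suppose $Z$ has rank $\omega_1$ and is a sum of at most $\omega_1$ copies of spaces $P_\gamma$, $\gamma<\omega_1$. Replacing each $P_\gamma$ with $P_\gamma\oplus D_\gamma$ shows that $Z$ is the sum of $\omega_1$ copies of each $P_\beta$, $\beta<\omega_1$. So all such $Z$ are homeomorphic, and $D_{\omega_1}$ is one of them. By the proof of Theorem 2.4, every subspace of $D_{\omega_1}$ is a sum of at most $\omega_1$ copies of spaces $P_\gamma$, $\gamma<\omega_1$. The first assertion follows.

Now let $X\subseteq P_{\omega_1}$ have rank $\omega_1+1$. Then $X^{\omega_1}=\{\infty\}$, and $X=\sum_sX_s$ with each $X_s$ a subspace of $D_{\omega_1}$. The set $\{s:r(X_s)=\omega_1\}$ is positive, since otherwise $\infty$ would have a neighborhood of countable rank in $X$. Let a bi-invariant $g$ spread this set. By the first paragraph, each $\bigoplus_{g(s)=t}X_s$ is a copy of $D_{\omega_1}$. Lemma 2.1(b) gives $X\cong P_{\omega_1}$. $\square$

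CH was used only to keep the sets $G_\xi$ countable during the recursion. We do not know whether an ideal with $(\mathrm S_\omega)$ exists in ZFC. If one does, Theorem 2.4 gives countable $\alpha$-Toronto spaces in ZFC for all $\alpha<\omega_1$, which would answer a question left open in [GM].
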